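\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\ilim}{\varprojlim}
\newcommand{\dlim}{\varinjlim}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\title[Product dimension and top-degree vanishing]
{The product dimension of a scheme and the failure of top-degree vanishing}
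\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We compute derived products and top derived inverse limits of
quasi-coherent sheaves on every quasi-compact semi-separated scheme.
The product dimension equals the cohomological dimension $c$ of the
scheme. The sharp vanishing bounds for Mittag--Leffler and arbitrary
inverse sequences are $c$ and $c+1$. This extends a theorem of Zeng
and Dai on products of doubled affine lines, including its
reduced-product summands. It also implies that a quasi-compact
quasi-separated scheme is affine if countable products of
quasi-coherent sheaves on it are exact.
For general Grothendieck categories we answer the top-degree vanishing
question in the negative. For every $\nu\geq1$ there is a category of
product dimension $\nu$ with an epimorphic inverse sequence whose
derived limit is nonzero exactly in degree $\nu+1$.
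\end{abstract}
\maketitle

\section{Introduction}
The product dimension $d(\A)$ of a Grothendieck category $\A$ is the
supremum of the degrees $q$ in which $R^q\prod_{i\in I}$ is nonzero
for some set $I$. The inequality $d(\A)\leq\nu$ is Roos's axiom
$\mathrm{AB4}^*$-$\nu$.
If $d(\A)=\nu$ is finite, an inverse sequence can have nonzero derived
limits only in degrees $0,\ldots,\nu+1$ \cite[Theorem~2.1]{Roos}.
We say that $\A$ has \emph{top-degree vanishing} if $R^{\nu+1}\ilim$
is zero on all sequences with epimorphic bonding maps.
For $\nu=0$ this always holds, by the theorem of Roos and Gabber
\cite[Theorem~3.1]{Roos}.
Zeng and Dai \cite{ZD2,ZD} ask whether it holds for every finite $\nu$,
and leave the question open.
Their main theorem \cite[Theorem~3.1]{ZD} concerns the product $X_r$
of $r$ doubled affine lines over a polynomial ring $B[s]$.
It computes the top derived product and inverse limit for the sheaves
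$\OO_{X_r}\otimes_BM$, and splits off the reduced product
$\Red(M)=M^{\N}/M^{(\N)}$ from both. It yields $d(\QCoh(X_r))=r$
and top-degree vanishing for these schemes.

We extend this calculation to all quasi-compact semi-separated schemes
and all quasi-coherent sheaves, and we settle the general question.
Let $X\ne\varnothing$ be such a scheme, and let $c$ be the largest
degree in which some quasi-coherent sheaf on $X$ has nonzero cohomology.
For an affine open $\pi:S\to X$, write $\pi_*\OO_S=\dlim_m\E_m$ with
$\E_m$ finitely presented. Theorem~\ref{main:geometric} gives
\begin{align*}
 \Gamma\Bigl(S,R^q\prod_iF_i\Bigr)
 &\cong\dlim_m\prod_iH^q(X,\E_m\otimes F_i),\\
 \Gamma\bigl(S,R^{c+1}\ilim_nF_n\bigr)
 &\cong\dlim_m\ilim_n{}^1H^c(X,\E_m\otimes F_n).
\end{align*}
It also constructs, from any quasi-coherent $G$, sequences whose top
derived functors have $\Red(H^c(X,G)\otimes_BM)$ as a natural quotient
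of their sections on an affine cover.
Here $B$ is any base ring for $X$ and $M$ is any $B$-module.
The quotient splits naturally if $c\geq1$ and $H^c(X,G)$ is projective
over $B$.

It follows that
\[
 d(\QCoh(X))=c
\]
and that $\QCoh(X)$ has top-degree vanishing
(Corollary~\ref{cor:sharp}).
Hogadi and Xu proved $d(\QCoh(X))\leq N-1$ when $X$ has a cover by $N$
affine opens \cite[Remark~3.3]{HX}; see also \cite{Pos}.
Our proof starts from their \v Cech method.
If $X$ has enough vector bundles, the upper bound $c$ already follows
from \cite[Theorem~1.3]{Roos}, as in \cite[Section~3]{Hall}, and the
Mittag--Leffler bound follows from \cite[Proposition~5.1]{ZD}.
Roos found the exact product dimension for punctured spectra of
Noetherian local rings \cite[Theorem~1.15]{Roos}.
Kanda proved that a Noetherian scheme with an ample family of line
bundles has exact products only if it is affine
\cite[Theorem~1.1]{Kanda}.
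We need neither vector bundles nor a Noetherian hypothesis.
Theorem~\ref{thm:affine} extends Kanda's theorem to all quasi-compact
quasi-separated schemes.

Section~\ref{sec:counterexample} shows that top-degree vanishing fails
in general. For every field $k$ and every $\nu\geq1$,
Theorem~\ref{main:counterexample} gives a locally finitely presented
$k$-linear Grothendieck category $\A_\nu$ and an epimorphic inverse
sequence $Y$ of finitely presented objects such that
\[
 d(\A_\nu)=\nu,\qquad R^q\ilim Y\ne0\iff q=\nu+1.
\]
Roos's Mittag--Leffler sequences with a single positive nonvanishing
degree \cite{Roos} and the truncation sequences of \cite[Section~4]{ZD}
are the closest earlier examples. The new feature is that the
nonvanishing degree exceeds the product dimension.
The construction uses a locally nilpotent derivation modelled on
Pr\"ufer's reduced $p$-group with a nonzero element of infinite height
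\cite{Fuchs}.

Two cases are not covered. For schemes that are not semi-separated we
decide only when the product dimension is zero. We also do not decide
whether top-degree vanishing can fail in a locally Noetherian category.

\section{Derived limits and exact adjunctions}
\label{sec:preliminaries}
The facts in this section are standard.
Inverse systems are indexed by partially ordered sets.
A family is a system over a discretely ordered set, and a sequence is
a system over $\N=\{0,1,\ldots\}$.
A system is called epimorphic when all its transition maps are
epimorphisms. A sequence $F$ is Mittag--Leffler when, for each $n$, the
image of $F_l\to F_n$ is independent of $l$ for large $l$.

Derived limits of modules are denoted by $\ilim^p$.
On a sequence of modules they vanish for $p\geq2$, and $\ilim^1$ is the
cokernel of $1-\sigma$ on the product, where $\sigma$ applies the
bonding maps. This cokernel is zero for Mittag--Leffler sequences
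\cite{Jensen}.
Over a directed set of cofinality at most $\aleph_n$, $n<\omega$,
Goblot's theorem gives $\ilim^p=0$ for $p\geq n+2$, and for
$p\geq n+1$ on epimorphic systems of modules; see \cite{Goblot} and
\cite[Theorem~2.4]{VV}.

\begin{lemma}\label{lem:adjoint}
Let $\Phi$ be an exact functor between Grothendieck categories that has
an exact left adjoint. Then $\Phi R^q\ilim_I\cong R^q\ilim_I\Phi$
for all $I$ and $q$.
\end{lemma}
\begin{proof}
The adjunction extends termwise to inverse systems, and both extended
functors are exact. Hence $\Phi$ carries injective resolutions of
systems to injective resolutions. As a right adjoint it commutes with
$\ilim_I$, and as an exact functor it commutes with cohomology.
\end{proof}

For an inverse system $M$ of modules, put
\[
 (\mathcal R^pM)_i=\prod_{i_0\leq\cdots\leq i_p\leq i}M_{i_0},
 \qquad
 \Pi^pM=\prod_{i_0\leq\cdots\leq i_p}M_{i_0}.
\]
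The transition maps of $\mathcal R^pM$ are projections.
The differentials are the alternating sums obtained by omitting one
index, with a transition map of $M$ applied when $i_0$ is omitted.
This is the Roos complex; see \cite{Jensen}.

\begin{lemma}\label{lem:roos-complex}
The complex $\mathcal R^\bullet M$ is a coresolution of $M$ by
$\ilim$-acyclic systems, and its limit is $\Pi^\bullet M$.
In particular, $H^p(\Pi^\bullet M)=\ilim^pM$.
\end{lemma}
\begin{proof}
Appending $i$ to a chain contracts the augmented complex at index $i$.
For a family $N$ of modules, put $(rN)_i=\prod_{j\leq i}N_j$.
The functor $r$ is exact and right adjoint to the exact functor that
forgets transition maps, so it preserves injective resolutions.
Since $\ilim rN=\prod_jN_j$ is exact in $N$, every $rN$ is acyclic.
Grouping chains by their last index writes $\mathcal R^pM$ in this form.
\end{proof}

The next identification is also used in \cite[Section~3]{ZD}.

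\begin{lemma}\label{lem:series}
For a module $N$, the map $(f_n)\mapsto\sum_{n\geq0}s^nf_n$ induces a
natural isomorphism
\[
 \ilim{}^1(N[s],s)\cong N[[s]]/N[s]=\Red(N).
\]
\end{lemma}
\begin{proof}
Families of constant polynomials give all series, and the family
$(b_n-sb_{n+1})$ gives the polynomial $b_0$.
If $\sum_ns^nf_n$ is a polynomial, so is every
$b_n=\sum_{l\geq n}s^{l-n}f_l$, and $f_n=b_n-sb_{n+1}$.
\end{proof}

Let $P=k[x_1,\ldots,x_e]$ be a polynomial ring over a field, and put
$\mm_n=(x_1^n,\ldots,x_e^n)$ and $\mm=\mm_1$.
Let $\T$ be the category of $P$-modules on which every $x_h$ is locally
nilpotent. Local cohomology $H^q_\mm$ takes values in $\T$, vanishes on
$\T$ for $q>0$, and vanishes on all modules for $q>e$. Moreover,
\begin{equation}\label{eq:top-local}
 H^e_\mm(L)=\dlim_nL/\mm_nL,
\end{equation}
where each transition is multiplication by $x_1\cdots x_e$
\cite[Chapters~2, 3 and~5]{BS}.
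The following is a special case of \cite[Proposition~2.5]{ZD2}.

\begin{proposition}\label{prop:local}
Let $M$ be a family or an epimorphic sequence in $\T$, and let $L$ be
its limit in $\Mod P$. Then $R^q\ilim^{\T}M\cong H^q_\mm(L)$ for all $q$.
\end{proposition}
\begin{proof}
Choose an injective resolution $J^\bullet$ of $M$ by systems of
$P$-modules. Evaluation at an index, the limit functor and the torsion
functor $\Gamma_\mm:\Mod P\to\T$ have exact left adjoints, so they
preserve injectives. The same holds for $\Gamma_\mm$ applied to systems.
The terms of $M$ are $\Gamma_\mm$-acyclic. Hence $\Gamma_\mm J^\bullet$
is an injective resolution of $M$ by systems in $\T$, and its limit in
$\T$ is $\Gamma_\mm(\ilim J^\bullet)$.
Since $\ilim^pM=0$ for $p>0$, the complex $\ilim J^\bullet$ is an
injective resolution of $L$.
\end{proof}

\section{Top derived functors on semi-separated schemes}
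\label{sec:geometry}
Let $X$ be a nonempty quasi-compact scheme over a commutative ring $B$.
Assume that $X$ is semi-separated, so that the intersection of any two
affine opens is affine. All sheaves in this section are quasi-coherent,
and their products and limits are formed in $\QCoh(X)$.
Fix an affine open cover $U_1,\ldots,U_N$, and put
\[
 c=\max\{q:H^q(X,G)\ne0\text{ for some }G\in\QCoh(X)\}\leq N-1.
\]
Cohomology commutes with filtered colimits, and $H^c(X,-)$ is right
exact. A free presentation of a $B$-module $M$ therefore gives
\begin{equation}\label{eq:coefficients}
 H^c(X,G\otimes_BM)\cong H^c(X,G)\otimes_BM.
\end{equation}
A \emph{chart} is the natural map $\pi:S\to X$ from a finite disjoint
union of affine opens of $X$. It is an affine morphism.
The functor $G(S)=\Gamma(S,\pi^*G)$ is exact, and it is faithful if
$\pi$ is surjective.

\begin{lemma}\label{lem:exhaustion}
For every chart there is a sequence
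$\OO_X=\E_0\to\E_1\to\E_2\to\cdots$ of finitely presented sheaves with
colimit $\pi_*\OO_S$, such that $\E_0\to\pi_*\OO_S$ is the unit.
\end{lemma}
\begin{proof}
Write $\pi_*\OO_S$ as a directed colimit of finitely presented sheaves
$\mathcal G_\lambda$ \cite[Tag~01PD]{Stacks}.
For $1\leq a\leq N$, the ring $Q_a=(\pi_*\OO_S)(U_a)$ is a finitely
presented $\OO(U_a)$-algebra, hence a countably presented module.
It is thus the colimit of a sequence of finitely presented modules
$Q_{a,l}$.
A map from a finitely presented module to $Q_a$ factors through a term
of either system, and two such factorizations agree at a later term.
We can therefore choose inductively
$\lambda_1\leq\lambda_2\leq\cdots$, $l_1<l_2<\cdots$ and maps
\[
 \mathcal G_{\lambda_m}(U_a)\to Q_{a,l_m}\to
 \mathcal G_{\lambda_{m+1}}(U_a)\to Q_{a,l_{m+1}}
 \qquad(1\leq a\leq N)
\]
over $Q_a$, such that any two consecutive maps compose to a transition
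map. Then $\dlim_m\mathcal G_{\lambda_m}\to\pi_*\OO_S$ is an isomorphism
on each $U_a$. The unit section lifts to some $\mathcal G_{\lambda_m}$.
Replace the terms before this one by the single term $\OO_X$.
\end{proof}

Fix a chart and such a sequence $(\E_m)$.
For an inverse sequence $F=(F_n)$ of sheaves, define
\[
 W(F)=\dlim_m\prod_nH^c(X,\E_m\otimes F_n),\qquad
 V(F)=\dlim_m\ilim_n{}^1H^c(X,\E_m\otimes F_n).
\]
The description of $\ilim^1$ as a cokernel gives an exact sequence
\begin{equation}\label{eq:theta}
 W(F)\xrightarrow{1-\sigma}W(F)\xrightarrow{\Theta}V(F)\longrightarrow0.
\end{equation}

For a single sheaf $F$ and a $B$-module $M$, let $F_M$ be the inverse
sequence with all terms $F\otimes_BM[s]$ and bonding map $s$.
Put $T_m=H^c(X,\E_m\otimes F)$, with transition maps
$\tau_{mn}:T_m\to T_n$ for $m\leq n$.
We call a $B$-module $H$ a \emph{persistent quotient} for $F$ if, for
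every $n$, there is a $B$-linear map $\varepsilon_n:T_n\to H$ such that
$\varepsilon_n\tau_{0n}$ is surjective.
No compatibility between the maps $\varepsilon_n$ is required.

\begin{theorem}\label{main:geometric}
With this notation, the following hold.
\begin{enumerate}
\item Every inverse system $F$ of sheaves has a natural first-quadrant
spectral sequence of $B$-modules
\begin{equation}\label{eq:spectral}
 E_2^{p,q}=\dlim_m\ilim_i{}^pH^q(X,\E_m\otimes F_i)
 \ \Longrightarrow\ (R^{p+q}\ilim F)(S).
\end{equation}
For every family and every $q\geq0$,
\begin{equation}\label{eq:products}
 \Bigl(R^q\prod_iF_i\Bigr)(S)\cong\dlim_m\prod_iH^q(X,\E_m\otimes F_i).
\end{equation}
For every inverse sequence,
\begin{equation}\label{eq:top}
 \Bigl(R^c\prod_nF_n\Bigr)(S)\cong W(F),\qquad
 (R^{c+1}\ilim F)(S)\cong V(F).
\end{equation}
\item If $H$ is a persistent quotient for a sheaf $F$, there is a
$B$-linear surjection
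\[
 \rho:V(F_M)\to\Red(H\otimes_BM),
\]
natural in $M$. If also $c\geq1$ and $H$ is projective, there is a
natural $B$-linear map $\iota:\Red(H\otimes_BM)\to W(F_M)$ with
$\rho\Theta\iota=1$. In that case $\Red(H\otimes_BM)$ is a natural
direct summand of both $W(F_M)$ and $V(F_M)$.
\item Suppose that $\pi$ is surjective. For every sheaf $G$, the module
$H^c(X,G)$ is a persistent quotient for
$F=\bigoplus_{n\geq0}\sHom(\E_n,G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{An acyclic coresolution.}
For $\varnothing\ne\alpha\subseteq\{1,\ldots,N\}$, put
$U_\alpha=\bigcap_{a\in\alpha}U_a$.
Let $J_\alpha:\Mod\OO(U_\alpha)\to\QCoh(X)$ send a module to the direct
image of its associated sheaf. The inclusion of $U_\alpha$ is affine,
so $J_\alpha$ is exact. Its left adjoint $G\mapsto G(U_\alpha)$ is
exact as well.

The \v Cech and Roos differentials define a double complex of inverse
systems with terms
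\[
 \bigoplus_{|\alpha|=q+1}J_\alpha\bigl(\mathcal R^pF(U_\alpha)\bigr).
\]
For fixed $q$ it is a coresolution of the $q$th term of the \v Cech
coresolution of $F$. Its total complex is therefore a coresolution of $F$.
By Lemmas~\ref{lem:adjoint} and~\ref{lem:roos-complex}, all its terms
are $\ilim$-acyclic. Hence the derived limits of $F$ are the cohomology
sheaves of the total complex of
\[
 K^{p,q}=\bigoplus_{|\alpha|=q+1}J_\alpha\bigl(\Pi^pF(U_\alpha)\bigr).
\]

\emph{Sections on the chart.}
The scheme $\pi^{-1}U_\alpha$ is affine. For every $\OO(U_\alpha)$-module
$Q$ we thus have
\[
 (J_\alpha Q)(S)=(\pi_*\OO_S)(U_\alpha)\otimes_{\OO(U_\alpha)}Q
 =\dlim_m\E_m(U_\alpha)\otimes_{\OO(U_\alpha)}Q.
\]
Tensoring with the finitely presented module $\E_m(U_\alpha)$ commutes
with products, hence with $\Pi^p$. No flatness of $\E_m$ is needed for
this. These identifications respect restriction in $\alpha$ and the
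Roos differential. They give an isomorphism of double complexes
\[
 K^{p,q}(S)\cong\dlim_m\Pi^p\check C^q(\E_m\otimes F),
\]
where $\check C^\bullet$ is the \v Cech complex of sections for the
fixed cover. That complex computes sheaf cohomology.
The functors $\Pi^p$ and $\dlim_m$ are exact on modules.
Taking cohomology first in $q$ and then in $p$ gives the second page of
\eqref{eq:spectral}. Exactness of $G\mapsto G(S)$ identifies the abutment.

For a family, only $p=0$ occurs on that page, which gives
\eqref{eq:products}. For a sequence, only $p\leq1$ and $q\leq c$ occur.
There are then no further differentials, and the only term of total
degree $c+1$ is $E_2^{1,c}=V(F)$. This proves (i).

\emph{The reduced product.}
By \eqref{eq:coefficients} and Lemma~\ref{lem:series},
\begin{equation}\label{eq:WV-coefficients}
 W(F_M)=\dlim_m\prod_n(T_m\otimes_BM)[s],\qquad
 V(F_M)=\dlim_m\frac{(T_m\otimes_BM)[[s]]}{(T_m\otimes_BM)[s]},
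\end{equation}
and $\Theta[(f_n)]=[\sum_ns^nf_n]$.
On the $m$th term of the second colimit, set
\[
 \rho\Bigl[\sum_ns^nx_n\Bigr]=
 \bigl[\bigl((\varepsilon_n\tau_{mn}\otimes1)x_n\bigr)_{n\geq m}\bigr].
\]
A class in a reduced product does not depend on finitely many
coordinates. Hence these maps are well defined and compatible as $m$
grows. The map for $m=0$ is surjective because every
$\varepsilon_n\tau_{0n}$ is surjective.

Now let $c\geq1$ and let $H$ be projective. Choose sections
$\lambda_n:H\to T_0$ of $\varepsilon_n\tau_{0n}$.
For $a_n\in H\otimes_BM$, put
\[
 \iota[(a_n)]=\bigl[\bigl((\lambda_n\otimes1)a_n\bigr)_n\bigr].
\]
The right side is a family of constant polynomials at stage $m=0$.
Since $\pi$ and $S$ are affine and $c\geq1$,
\[
 \dlim_mT_m=H^c(X,\pi_*\OO_S\otimes F)=H^c(S,\pi^*F)=0.
\]
A finitely supported family therefore becomes zero at some stage, so
$\iota$ is well defined. The formulas give $\rho\Theta\iota=1$.
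The choices of $\varepsilon_n$ and $\lambda_n$ do not involve $M$, so
both maps are natural. This proves (ii).

\emph{Existence of persistent quotients.}
The sheaf $\sHom(\E_n,G)$ is quasi-coherent because $\E_n$ is finitely
presented. Let $\varepsilon_n$ be the map on $H^c$ induced by projection
and evaluation,
\[
 \E_n\otimes F\longrightarrow\E_n\otimes\sHom(\E_n,G)\longrightarrow G.
\]
Write $e_n:\OO_X\to\E_n$ for the transition map.
Then $\varepsilon_n\tau_{0n}$ is induced by
\begin{equation}\label{eq:evaluation}
 F\longrightarrow\sHom(\E_n,G)\xrightarrow{e_n^*}\sHom(\OO_X,G)=G.
\end{equation}
Let $U$ be one of the affine opens making up $S$.
The corresponding summand of $(\pi_*\OO_S)|_U$ is $\OO_U$, and the
projection onto it is a left inverse of the unit.
The unit factors through $e_n$, so $e_n|_U$ is a split monomorphism
and $e_n^*|_U$ is a split epimorphism.
These opens cover $X$. Hence \eqref{eq:evaluation} is an epimorphism of
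sheaves, and right exactness of $H^c(X,-)$ proves (iii).
\end{proof}

The obstruction modules of \cite[Theorem~3.1]{ZD} arise as follows.
Let $X$ be the product of $r\geq1$ doubled affine lines over $B$, so that
$X_r=X\times_B\Spec B[s]$, and take $F=\OO_X$.
Direct image along $X_r\to X$ commutes with derived limits by
Lemma~\ref{lem:adjoint}, and it sends $(\OO_{X_r}\otimes_BM,s)$ to $F_M$.
Let $S=\Spec B[t_1,\ldots,t_r]$ be a standard chart, and let $\E_m$ allow
poles of order at most $m$ along the $r$ hyperplanes missing from $S$.
Mayer--Vietoris in each coordinate gives $c\leq r$. It computes
$H^*(X,\E_m)$ by the tensor product of the complexes
$B[t_h]\oplus t_h^{-m}B[t_h]\to B[t_h^{\pm1}]$.
Thus $c=r$ and
\[
 T_m=B[t_1^{\pm1},\ldots,t_r^{\pm1}]\Big/
 \sum_{h=1}^rt_h^{-m}B[t_h,t_j^{\pm1}:j\ne h].
\]
Substitution in \eqref{eq:WV-coefficients} gives the modules $W_r(M)$
and $V_r(M)$ of \cite{ZD}.
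Taking for $\varepsilon_n$ the coefficient of $(t_1\cdots t_r)^{-n-1}$
makes $B$ a persistent quotient.
Up to a shift of the index $n$, \eqref{eq:theta} and part (ii) give the
exact sequence and the split embeddings found there.

\begin{corollary}\label{cor:sharp}
Let $X$ be a nonempty quasi-compact semi-separated scheme of
cohomological dimension $c$.
\begin{enumerate}
\item One has $d(\QCoh(X))=c$, and $R^c\prod$ is nonzero on a countable
constant family.
\item The largest degree in which a Mittag--Leffler sequence has a
nonzero derived limit is $c$. A split epimorphic sequence reaches it.
\item For arbitrary inverse sequences, the largest such degree is $c+1$.
\item Over a directed set of cofinality at most $\aleph_n$, $n<\omega$,
derived limits vanish above degree $c+n+1$, and above degree $c+n$ for
epimorphic systems.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $B=\mathbb Z$ and a surjective chart.
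The spectral sequence \eqref{eq:spectral} has no terms with $q>c$.
This gives the upper bounds in (i) and (iii) and, with Goblot's theorem,
the first bound in (iv).

The functor $\Phi=H^c(X,\E_m\otimes-)$ is right exact.
It preserves epimorphic systems, so $E_2^{n+1,c}=0$ for such a system
in (iv). This gives the second bound.
The image of $\Phi F_l\to\Phi F_n$ depends only on the image of
$F_l\to F_n$. Hence $\Phi$ preserves Mittag--Leffler sequences, and
$V(F)=0$ for each of them. This gives the upper bound in (ii).

Choose $G$ with $H=H^c(X,G)\ne0$, and let $F$ be the sheaf of
Theorem~\ref{main:geometric}(iii).
Both $V(F_{\mathbb Z})$ and $W(F_{\mathbb Z})$ surject onto
$\Red(H)\ne0$. By \eqref{eq:top}, the bounds in (i) and (iii) are reached.
Finally, consider the sequence $(F[s]^{\oplus n})_n$ with projections
as bonding maps. Its spectral sequence has $E_2^{p,q}=0$ for $p>0$ and
$E_2^{0,c}=W(F_{\mathbb Z})\ne0$. This completes (ii).
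\end{proof}

\begin{corollary}\label{cor:faithful}
Suppose that $c\geq1$ and that some $H^c(X,G)$ surjects onto $B$.
The second condition is automatic if $B$ is a field.
For every surjective chart there is then a sheaf $F$ such that $\Red(M)$
is a natural direct summand of $W(F_M)$ and $V(F_M)$.
The functors $M\mapsto R^c\prod_n(F\otimes_BM[s])$ and
$M\mapsto R^{c+1}\ilim F_M$ are faithful.
\end{corollary}
\begin{proof}
A quotient of a persistent quotient is persistent, so
Theorem~\ref{main:geometric} applies with $H=B$.
The functor $\Red$ is faithful, since constant sequences embed $M$
naturally in $\Red(M)$. By \eqref{eq:top}, it is a summand of the
sections on $S$ of either functor.
\end{proof}

\section{Exact products and affine schemes}
\label{sec:affine}
In product dimension zero, semi-separatedness can be removed by passing
to a minimal closed subscheme.
We use two standard facts. By Serre's criterion, a quasi-compact scheme
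is affine if $H^1$ vanishes on all quasi-coherent sheaves
\cite[Tag~01XF]{Stacks}.
If a directed inverse system of quasi-compact quasi-separated schemes
with affine transition maps has affine limit, then one of its terms is
affine \cite[Tag~01Z6]{Stacks}.

\begin{theorem}\label{thm:affine}
For a quasi-compact quasi-separated scheme $X$, the following conditions
are equivalent:
\begin{enumerate}
\item countable products are exact in $\QCoh(X)$;
\item $\QCoh(X)$ has enough projectives;
\item $X$ is affine.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are standard.
Suppose that $X$ satisfies (i) and is not affine.
All sheaves and ideals below are quasi-coherent.

\emph{A minimal closed subscheme.}
Direct image from a closed subscheme is exact and faithful and preserves
products. Hence closed subschemes inherit (i).
By the second fact above, the ideals defining non-affine closed
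subschemes are closed under unions of chains.
Zorn's lemma lets us assume that every nonzero ideal defines an affine
closed subscheme. A sheaf annihilated by a nonzero ideal is then
globally generated and has no higher cohomology.

If $\mathcal I\mathcal J=0$ for nonzero ideals $\mathcal I,\mathcal J$,
then every sheaf $F$ is an extension of the two acyclic sheaves
$F/\mathcal IF$ and $\mathcal IF$. Serre's criterion would make $X$
affine. So a product of nonzero ideals is nonzero.
The nilradical is the union of its subideals of finite type, and these
are nilpotent. Thus $X$ is reduced.
It is also irreducible, since the ideals of two proper closed subsets
covering $X$ would have product zero.

\emph{Semi-separatedness.}
Let $\eta$ be the generic point.
A sheaf with zero stalk at $\eta$ is the filtered union of its subsheaves
of finite type, and each of these has a nonzero annihilator.
Such a sheaf is therefore globally generated and acyclic.
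This applies to the kernel and cokernel of the map from any sheaf $F$
to the constant sheaf $F_\eta$, which is flasque.
It follows that $H^2(X,F)=0$.

Let $j:U\to X$ be a nonempty affine open and let $G$ be a sheaf on $U$.
The sheaf $R^1j_*G$ is quasi-coherent and vanishes on $U$, so it is
globally generated. In the Leray exact sequence
\[
 H^1(U,G)\longrightarrow H^0(X,R^1j_*G)\longrightarrow H^2(X,j_*G)
\]
both outer terms are zero. Hence $R^1j_*G=0$, and $H^1(U\cap U',G)=0$
for every affine open $U'$.
The open $U\cap U'$ is quasi-compact, so every sheaf on it extends to $U$
by direct image. By Serre's criterion it is affine.

Thus $X$ is semi-separated.
Condition (i) and Corollary~\ref{cor:sharp}(i) give $c=0$.
Then $X$ is affine, a contradiction.
\end{proof}

\section{A locally nilpotent derivation}
\label{sec:counterexample}
Fix a field $k$ and $\nu\geq1$, and put $C=k[t_1,\ldots,t_\nu]$.
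Let $\ba=(a_j)_{j\geq1}$ range over the finitely supported sequences in
$\N$, and let $\be_j$ be the $j$th unit sequence.
Let $Z$ be the divided power algebra over $C$ on variables
$z_1,z_2,\ldots$. It has $C$-basis $z^{[\ba]}=\prod_jz_j^{[a_j]}$, with
$z_j^{[a]}z_j^{[b]}=\binom{a+b}az_j^{[a+b]}$.
The formula
\[
 \partial z^{[\ba]}=\sum_{j:\,a_j>0}z^{[\ba-\be_j]}
\]
defines a locally nilpotent $C$-linear derivation of $Z$. Set
\[
 w(\ba)=\sum_{j\geq1}\Bigl\lceil\frac{a_j}j\Bigr\rceil,\qquad
 u_\ba=t_1^{w(\ba)}z^{[\ba]},\qquad
 A=\bigoplus_\ba Cu_\ba\subseteq Z.
\]
The weight $w$ is subadditive and $w(0)=0$, so $A$ is a $C$-subalgebra.
It is also monotone, so $\partial$ preserves $A$:
\begin{equation}\label{eq:derivation}
 \partial u_\ba=\sum_{j:\,a_j>0}t_1^{w(\ba)-w(\ba-\be_j)}u_{\ba-\be_j}.
\end{equation}
Put $\bar A=A/(t_1,\ldots,t_\nu)A$, with the induced derivation.

Let $\Lambda=\bigoplus_{i\geq0}Ax^i$ be the ring of differential
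polynomials, with $xa=ax+\partial a$ for $a\in A$.
The $t_h$ are central, so $\Lambda$ contains the commutative polynomial
ring $P=k[t_1,\ldots,t_\nu,x]$.
We use the notation $\T$, $\mm$, $\mm_n$ of
Section~\ref{sec:preliminaries} for these $\nu+1$ variables.
Let $\A_\nu$ be the category of left $\Lambda$-modules on which
$t_1,\ldots,t_\nu$ and $x$ are locally nilpotent. Put
\[
 Y_n=\Lambda\otimes_PP/\mm_n=\Lambda/\Lambda\mm_n,
\]
with the quotient maps $Y_{n+1}\to Y_n$ as bonding maps.

The element $t_1$ has iterated antiderivatives in $A$ of every finite
order. On the other hand, no nonzero element of $\bar A$ has an infinite
chain of antiderivatives. The first fact will bound derived products,
and the second will produce the derived limit.

\begin{lemma}\label{lem:heights}
\leavevmode
\begin{enumerate}
\item Every $M\in\A_\nu$ satisfies $t_1M\subseteq xM$.
\item If $f_0,f_1,\ldots\in\bar A$ satisfy $\partial f_{i+1}=-f_i$ for
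all $i\geq0$, then every $f_i$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in M$, and choose $j\geq1$ with $x^jv=0$.
For $0\leq i\leq j$ one has $w(i\be_j)\leq1$, so $b_i=t_1z_j^{[i]}$ lies
in $A$. Here $b_0=t_1$ and $\partial b_{i+1}=b_i$. Therefore
\[
 x\sum_{i=0}^{j-1}(-1)^ib_{i+1}x^iv
 =\sum_{i=0}^{j-1}(-1)^i\bigl(b_ix^iv+b_{i+1}x^{i+1}v\bigr)
 =t_1v.
\]
This proves (i).

The classes of the $u_\ba$ form a $k$-basis of $\bar A$.
Suppose that $u_\ba$ occurs in $f_i$.
By \eqref{eq:derivation}, some $u_{\ba+\be_j}$ with
$w(\ba+\be_j)=w(\ba)$ occurs in $f_{i+1}$.
Repeating this gives an infinite strictly increasing chain of sequences,
all of weight $w(\ba)$.
Enlarging the support raises the weight, so all members of the chain
have the same finite support as $\ba$.
Their $j$th entries are at most $jw(\ba)$.
Only finitely many sequences satisfy both conditions.
This contradiction proves (ii).
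\end{proof}

\begin{theorem}\label{main:counterexample}
The category $\A_\nu$ is a locally finitely presented Grothendieck
category with $d(\A_\nu)=\nu$.
The epimorphic inverse sequence $Y$ consists of finitely presented
objects of $\A_\nu$, and
\[
 R^{\nu+1}\ilim{}^{\A_\nu}Y\ne0,\qquad
 R^q\ilim{}^{\A_\nu}Y=0\quad(q\ne\nu+1).
\]
\end{theorem}
\begin{proof}
Products and limits without a superscript are taken in modules.

\emph{Reduction to local cohomology.}
The subcategory $\A_\nu$ of $\Mod\Lambda$ is closed under submodules,
quotients and direct sums. It is thus abelian with exact filtered
colimits, and restriction of scalars $\A_\nu\to\T$ is exact and faithful.

The $u_\ba$ form a basis of $\Lambda$ as a right $P$-module.
For $N\in\T$ we have $\Lambda\otimes_PN=A\otimes_CN$, on which $x$ acts
as $\partial\otimes1+1\otimes x$.
This is a sum of two commuting locally nilpotent operators.
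The $t_h$ act through $N$. Hence $\Lambda\otimes_P-$ maps $\T$ into
$\A_\nu$ and is an exact left adjoint of restriction.
In particular $Y_n\in\A_\nu$, and $Y_n$ represents the functor
$M\mapsto\{v\in M:\mm_nv=0\}$.
These functors commute with filtered colimits, and their union is $M$.
So the $Y_n$ are finitely presented generators, and $\A_\nu$ is a locally
finitely presented Grothendieck category.

Put $L=\ilim Y_n$. Lemma~\ref{lem:adjoint} and
Proposition~\ref{prop:local} give isomorphisms of $P$-modules
\begin{equation}\label{eq:transfer}
 R^q\prod_i^{\A_\nu}M_i\cong H^q_\mm\Bigl(\prod_iM_i\Bigr),\qquad
 R^q\ilim{}^{\A_\nu}Y\cong H^q_\mm(L).
\end{equation}
Both vanish for $q>\nu+1$.

\emph{The upper bound for products.}
Let $Q=\prod_iM_i$ for a family in $\A_\nu$ indexed by any set.
Lemma~\ref{lem:heights}(i), applied in each coordinate, gives
$t_1Q\subseteq xQ$. Since $t_1$ commutes with $x$, it follows that
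$t_1^nQ\subseteq x^nQ$. Therefore
\[
 (t_1\cdots t_\nu x)^nQ\subseteq x^{2n}Q\subseteq\mm_{2n}Q.
\]
The transition $Q/\mm_nQ\to Q/\mm_{2n}Q$ in \eqref{eq:top-local} is thus
zero for every $n$. Hence $H^{\nu+1}_\mm(Q)=0$, and $d(\A_\nu)\leq\nu$.

\emph{A regular sequence on the limit.}
The basis $(u_\ba)$ identifies $Y_n$ with $\bar A\otimes_kP/\mm_n$ as a
$C$-module, compatibly with the bonding maps. As a $C$-module, $L$ is
therefore the space $\bar A[[t_1,\ldots,t_\nu,x]]$ of all formal series
with coefficients in $\bar A$. So $t_1,\ldots,t_\nu$ is a regular
sequence on $L$, with quotient
\[
 \bar L=\ilim_nY_n/(t_1,\ldots,t_\nu)Y_n=\bar A[[x]].
\]
The relation $xa=ax+\partial a$ shows that the left action of $x$ on
$\bar L$ is
\[
 x\cdot\sum_{i\geq0}f_ix^i
 =\partial f_0+\sum_{i\geq0}(\partial f_{i+1}+f_i)x^{i+1}.
\]
If $x\cdot f$ is a constant series, Lemma~\ref{lem:heights}(ii) gives
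$f=0$. Thus $x$ is injective on $\bar L$, and $1\notin x\bar L$.
Hence $t_1,\ldots,t_\nu,x$ is a regular sequence on $L$, and
$L/\mm L\ne0$.

\emph{The derived limit.}
Since $L$ is not assumed finitely generated, we spell out the depth
argument. For $0\leq e\leq\nu+1$, let $L_e$ be the quotient of $L$ by
the first $\nu+1-e$ members of this regular sequence. We claim that
\[
 H^q_\mm(L_e)=0\quad(q<e),\qquad H^e_\mm(L_e)\ne0.
\]
This holds for $L_0=L/\mm L$. Assume it for some $e\leq\nu$.
One of the variables, say $y$, gives an exact sequence
\[
 0\to L_{e+1}\xrightarrow{y}L_{e+1}\to L_e\to0.
\]
For $q\leq e$ we have $H^{q-1}_\mm(L_e)=0$, so $y$ is injective on
$H^q_\mm(L_{e+1})$. It is also locally nilpotent there, so this module
is zero. The connecting map then embeds $H^e_\mm(L_e)$ in
$H^{e+1}_\mm(L_{e+1})$, which proves the claim.
The case $e=\nu+1$ and \eqref{eq:transfer} give both assertions about
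the derived limits of $Y$.

\emph{The lower bound for products.}
The bonding maps of $Y$ are surjective, so the sequence of modules
\[
 0\to L\to\prod_nY_n\xrightarrow{1-\sigma}\prod_nY_n\to0
\]
is exact. We have shown that $H^{\nu+1}_\mm(\prod_nY_n)=0$.
Hence $H^\nu_\mm(\prod_nY_n)$ surjects onto $H^{\nu+1}_\mm(L)\ne0$.
By \eqref{eq:transfer}, $d(\A_\nu)=\nu$.
\end{proof}

\begin{corollary}\label{cor:answer}
Let $\nu\in\N$. All Grothendieck categories of product dimension $\nu$
have top-degree vanishing if and only if $\nu=0$.
\end{corollary}
\begin{proof}
In an abelian category with coproducts, exact products and a generator,
the first derived limit of every epimorphic sequence is zero
\cite[Theorem~3.1]{Roos}. This is the case $\nu=0$.
For $\nu\geq1$, apply Theorem~\ref{main:counterexample}.
\end{proof}

\end{document}
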